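\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\rej}{\mathrm{rej}}
\newcommand{\st}{\mathrm{start}}

\title{Sharp Fourier growth of read-once branching programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the sum $L_k$ of the absolute values of the degree-$k$ Fourier coefficients of a read-once branching program of length $n$ and width $w$. The best known upper bound is $O(\log n)^{wk}$, due to Chattopadhyay, Hatami, Reingold and Tal. We show that the correct exponent is $(w-2)k$. More precisely, the largest possible value of $L_k$ is $\Theta(\log(n/k)/w)^{(w-2)k}$, with universal constants, whenever $3\le w\le\frac12\log(n/k)$. The upper bound follows from a new perturbation inequality for products of stochastic matrices, and it holds even if the program chooses its reading order adaptively. For wider programs we prove the bound $(nw/k)^{k/3}$ up to a logarithmic factor in the base, and we show that its exponent is optimal for widths between $\omega(\log(n/k))$ and $\sqrt{n/k}$.
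\end{abstract}

\section{Introduction}
For more than three decades, read-once branching programs have been the standard model for studying randomness in computations with little memory \cite{nisan}. Such a program reads $n$ bits, one at a time, and keeps one of $w$ states between reads. Its update rule may change arbitrarily from step to step. On a random input it is therefore a time-inhomogeneous Markov chain on $w$ states.

A basic measure of how strongly a function $f$ of $\pm1$ bits responds to weak biases and correlations in its input is its \emph{Fourier growth}. Writing $f(x)=\sum_S\hat f(S)\prod_{i\in S}x_i$, this is the sequence
\begin{align}\label{eq:Lk}
L_k(f)=\sum_{|S|=k}|\hat f(S)|,\qquad k=1,2,\dots
\end{align}
Bounds on Eq~\ref{eq:Lk} underlie learning algorithms \cite{mansour}, pseudorandom generators \cite{rsv,fk,chhl} and separations between quantum and classical computation \cite{raztal}. For branching programs, the order of Eq~\ref{eq:Lk} has not been determined, even at constant width.

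\medskip
\noindent{\bf Contribution:} We determine this order. Our results are the following.
\begin{enumerate}
\item For every program of length $n$ and width $w\ge3$, we prove
\[
L_k(f)\le O\Bigl(1+\frac{\log(n/k)}{w}\Bigr)^{(w-2)k}.
\]
We give matching examples for all $3\le w\le\frac12\log(n/k)$. The bound is thus sharp in $n$, $w$ and $k$ simultaneously, up to the universal constant in the base.
\item The bound is a consequence of a perturbation inequality for products of stochastic matrices, in which the length enters only through an $\ell^p$ norm of the relative perturbations, for any $p\ge2$. The same inequality shows that detecting a polynomially small bias in $n$ coins requires width $\Omega(\log n)$.
\item For a program with $s$ vertices, we prove $L_k(f)\le O\bigl((s/k)^{1/3}\log^{2/3}(es/k)\bigr)^k$. We show that this gives the correct exponent when $\log(n/k)\ll w\le\sqrt{n/k}$.
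\end{enumerate}

\noindent{\bf Prior bounds on Fourier growth.}
Reingold, Steinke and Vadhan \cite{rsv} proved $L_k\le(2w^2)^k$ for \emph{regular} programs, and Lee, Pyne and Vadhan \cite{lpv} improved this to $(w-1)^k$. Without regularity the length matters: the Tribes function has width $3$, and its $L_1$ is of order $\log n$. Steinke, Vadhan and Wan \cite{svw} obtained $L_1\le O(\log n)^{w-2}$ for constant $w$, and $L_k\le n^2\,O(\log n)^k$ for $w=3$.

The closest work to ours is that of Chattopadhyay, Hatami, Reingold and Tal \cite{chrt}. Settling a conjecture from \cite{rsv}, they showed that oblivious programs satisfy
\begin{align}\label{eq:chrt}
L_k(f)\le O(\log n)^{wk}.
\end{align}
This is the bound used in the constant-width generator of Forbes and Kelley \cite{fk}. Read-once formulas attain the exponent $(w-2)k$ for fixed $w$ and $k$, so Eq~\ref{eq:chrt} left a gap of $(\log n)^{2k}$. To our recollection, the smaller exponent is conjectured in \cite{chrt}. Also, Eq~\ref{eq:chrt} is weaker than the bound $\binom nk^{1/2}$ from Parseval's identity once $w$ exceeds a constant multiple of $\log n/\log\log n$. Programs with an adaptive reading order were studied in \cite{cltw}.

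\medskip
\noindent{\bf The coin problem.}
A related question is how small a bias $\epsilon$ can be detected from $n$ independent coins. Brody and Verbin \cite{bv} introduced the idea that a random restriction creates narrow layers, which permits an induction on the width. Steinberger \cite{steinberger} refined it and identified the threshold $(\log n)^{-(w-2)}$ for constant $w$. We use this idea too. For larger widths, Braverman, Garg and Zamir \cite{bgz} showed that bias $n^{-c}$ can be detected with width $O(\log n)$ if $c<1/3$, and needs polynomial width if $c>1/3$. These results concern signed sums of Fourier coefficients, whereas Eq~\ref{eq:Lk} allows no cancellation between coefficients. Our gain from $\log n$ to $(\log n)/w$ has an analogue in Rossman's bound on the average sensitivity of bounded-depth formulas \cite{rossman}.

\medskip
\noindent{\bf Perturbation of Markov chains.}
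O'Cinneide \cite{ocinneide} showed that a small relative change $\epsilon$ in the entries of an irreducible $w\times w$ stochastic matrix changes its stationary distribution by $O(w\epsilon)$, however slowly the chain mixes. The Tribes function rules out such a bound for inhomogeneous chains. Our inequality shows what survives in that setting.

\medskip
Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:main} states the upper bounds and Section~\ref{sec:lower} the matching examples. Complete proofs are in the Supplement.

\section{Preliminaries}\label{sec:prelim}
All logarithms are natural, and $[n]=\{1,\dots,n\}$. We identify a function on $\{\pm1\}^N$ with its multilinear polynomial. For any polynomial $g\in\R[x_1,\dots,x_N]$, let $\norm{g}$ be the sum of the absolute values of its coefficients. This norm satisfies $\norm{gh}\le\norm g\norm h$, and on constants it is the absolute value.

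\subsection{Branching programs as matrix products}
A branching program of length $n$ and width $w\ge2$ has layers of vertices $V_0,\dots,V_n$, with $V_0=\{\st\}$, $V_n=\{\acc,\rej\}$ and $|V_i|\le w$. For $i\in[n]$, each $u\in V_{i-1}$ reads a variable $x_{j(u)}$ and moves to $u^+\in V_i$ or $u^-\in V_i$ according to its sign. The two successors may coincide. The program computes the indicator $f:\{\pm1\}^N\to\{0,1\}$ of reaching $\acc$. Its \emph{size} is the number $s\le nw$ of vertices outside $V_n$.

The program is \emph{read-once} if no directed path reads a variable twice. It is \emph{oblivious} if $N=n$ and all vertices of $V_{i-1}$ read $x_i$. Our upper bounds hold for all read-once programs, and our examples are oblivious.

Define the $V_{i-1}\times V_i$ matrix $A_i(x)$ by
\[
A_i(x)(u,v)=\frac{1+x_{j(u)}}2\,\one\{u^+=v\}+\frac{1-x_{j(u)}}2\,\one\{u^-=v\}.
\]
Then
\begin{align}\label{eq:product}
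f(x)=\bigl(A_1(x)\cdots A_n(x)\bigr)(\st,\acc).
\end{align}
This is an identity of polynomials: the two sides agree on the cube, and the right side is multilinear because the program is read-once.

\subsection{Perturbed chains}
Our induction multiplies blocks of layers together, so we need a class of objects that is closed under multiplication. A \emph{step} is a pair $(P,M)$ of matrices of the same shape such that
\begin{itemize}
\item $P$ is real and row-stochastic;
\item $M$ has polynomial entries, and each of its rows sums to the constant $1$;
\item $M(u,v)=0$ whenever $P(u,v)=0$.
\end{itemize}
Write $D=M-P$. Let $r(u,v)=\norm{D(u,v)}/P(u,v)$, with $r(u,v)=0$ if $P(u,v)=0$. Fix a real number $p\ge2$. The \emph{divergence} and the \emph{activity} of the step are
\begin{align}\label{eq:chi}
\chi=\max_u\sum_vP(u,v)\,r(u,v)^p,\qquad a=\max_u\Bigl(1-\max_vP(u,v)\Bigr).
\end{align}
The divergence measures the size of the perturbation, and the activity measures how far $P$ is from being deterministic. For a sequence of steps we write $\chi_i$, $a_i$, $D_i$, $r_i$, and we set $a(J)=\sum_{i\in J}a_i$.

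If $m$ steps have compatible shapes, then $(P_1\cdots P_m,\,M_1\cdots M_m)$ is again a step, and
\begin{align}\label{eq:expansion}
M_1\cdots M_m-P_1\cdots P_m=\sum_{\emptyset\ne S\subseteq[m]}H_1^{(S)}\cdots H_m^{(S)},
\qquad
H_i^{(S)}=\begin{cases}D_i&i\in S,\\ P_i&i\notin S.\end{cases}
\end{align}
For independent random factors $M_i$ with means $P_i$, Eq~\ref{eq:expansion} is the Hoeffding decomposition of the product \cite{hoeffding,lsw}. For oblivious programs it is the matrix Fourier expansion of \cite{rsv}.

A \emph{chain of width $w$} is a sequence of steps $(P_i,M_i)$, $i\in[n]$, of shapes $d_{i-1}\times d_i$, where $d_0=1$, $d_n=2$ and $d_i\le w$ for all $i$. Its \emph{error} is
\[
\Delta=\norm{(M_1\cdots M_n-P_1\cdots P_n)(1,1)}.
\]

\section{Main results}\label{sec:main}
We give two upper bounds. The first is the relevant one for widths up to $\log(n/k)$, and the second for larger widths.

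\subsection{Fourier growth in terms of the width}

\begin{theorem}\label{thm:width}
Let $f$ be computed by a read-once branching program of length $n$ and width $w\ge2$, and let $1\le k\le n$. For every real $p\ge2$,
\begin{align}\label{eq:width-p}
L_k(f)\le\Bigl[\,3\,(100p)^{w-2}\,(en/k)^{1/p}\Bigr]^k .
\end{align}
In particular, there is a universal constant $C$ such that, for $w\ge3$,
\begin{align}\label{eq:width}
L_k(f)\le\Bigl[\,C\Bigl(1+\frac{\log(n/k)}{w}\Bigr)\Bigr]^{(w-2)k}.
\end{align}
\end{theorem}

\begin{remark}[Comparison with earlier bounds]
Eq~\ref{eq:width} implies $L_k(f)\le O(\log n)^{(w-2)k}$, which closes the gap left by Eq~\ref{eq:chrt}. At width $3$ it removes the factor $n^2$ from the bound of \cite{svw}. It also gives $L_k(f)\le n^{o(k)}$ for every $w=o(\log n)$, while Eq~\ref{eq:chrt} gives this only for $w=o(\log n/\log\log n)$.
\end{remark}

Theorem~\ref{thm:width} follows by applying the next result with $P_i=A_i(0)$ and $M_i=A_i(\rho x)$. For this chain, $\chi_i\le\rho^p$ and $\Delta=\sum_{k\ge1}\rho^kL_k(f)$.

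\begin{theorem}[Perturbation of stochastic products]\label{thm:pert}
Let $p\ge2$ and $w\ge2$, and put $\kappa_w=3(100p)^{w-2}$. Every chain of width $w$ satisfies
\begin{align}\label{eq:pert}
\Delta^p\le\prod_{i=1}^n\bigl(1+\kappa_w^p\,\chi_i\bigr)-1.
\end{align}
\end{theorem}

\begin{remark}[The form of the bound]
Eq~\ref{eq:pert} has no smallness hypothesis and needs no lower bound on the transition probabilities. As a result, the induction never discards rare states or unlikely restrictions. Each reduction of the width costs a factor $O(p)$, and in Eq~\ref{eq:width-p} the length is paid for only once, through $(en/k)^{1/p}$.
\end{remark}

Real perturbations give the following consequence. Here a program may read symbols from any finite alphabet, with one outgoing edge per symbol.

\begin{corollary}\label{cor:coin}
Let $\mu=\bigotimes_{i\le n}\mu_i$ and $\nu=\bigotimes_{i\le n}\nu_i$ be product distributions over a finite alphabet, with $\nu_i\ll\mu_i$. If $f$ is computed by an oblivious program of width $w\ge2$, then for every $p\ge2$,
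\[
|\E_\nu f-\E_\mu f|\le 6\,(100p)^{w-2}\Bigl(\sum_{i=1}^n\E_{\mu_i}\Bigl|\frac{d\nu_i}{d\mu_i}-1\Bigr|^p\Bigr)^{1/p}.
\]
In particular, for $w\ge3$, the advantage in distinguishing $n$ uniform bits from $n$ independent bits of mean $\epsilon$ is at most $2|\epsilon|\,[C(1+(\log n)/w)]^{w-2}$.
\end{corollary}

\begin{remark}[Width for the coin problem]
For fixed $c>0$, constant advantage at bias $n^{-c}$ therefore requires $w=\Omega(\log n)$. A bound with base $\log n$ gives only $\Omega(\log n/\log\log n)$. Together with the construction in \cite{bgz}, this shows that the optimal width is $\Theta(\log n)$ for $0<c<1/3$.
\end{remark}

\begin{proof}[Proof sketch for Theorem~\ref{thm:pert}]
The full argument is in Supplement Section~\ref{sec:A}.
\begin{enumerate}[leftmargin=*]
\item At width $2$, step $i$ contracts the accumulated error by $1-a_i$, and its perturbation is at most $a_i^{1-1/p}\chi_i^{1/p}$. Convexity then gives Eq~\ref{eq:pert}.
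\item For larger widths we write $M_i=\frac12P_i+\frac12(P_i+2D_i)$, and we write the first copy of $P_i$ as the mean of a random deterministic transition. The chain becomes an average of chains in which each step is either deterministic or perturbed twice as much.
\item With probability at least $a_i/2$, the new step $i$ reaches at most $w-1$ states. We cut the chain at these steps and multiply out the blocks between cuts. The result is a chain of width $w-1$.
\item Applying H\"older's inequality to Eq~\ref{eq:expansion}, we bound the divergence of a block $B$ by $e^{a(B)/4}$ times a sum, over nonempty $S\subseteq B$, of $\prod_{i\in S}(40p)^p\chi_i$.
\item We apply the induction hypothesis and expand over subsets again. The term indexed by $S$ involves only the activity of the blocks that meet $S$. Averaging over the cuts costs a factor $6^{|S|}$, and the sum folds back into a product.\qedhere
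\end{enumerate}
\end{proof}

\subsection{Fourier growth in terms of the size}
Let $\pi(u)$ be the probability that the program visits $u$ on a uniform input. Let $\beta_t(u)$ be the probability of visiting $t$ when the program is started at $u$. Define
\[
\delta(u,t)=\tfrac12\bigl(\beta_t(u^+)-\beta_t(u^-)\bigr)
\]
if $u$ lies in an earlier layer than $t$, and $\delta(u,t)=0$ otherwise. Our second bound rests on an inequality that involves neither the length nor the width.

\begin{lemma}\label{lem:threehalves}
For every vertex $t$ and every $0<\gamma\le1$,
\[
\sum_u\pi(u)^{3/2}\,|\delta(u,t)|^{3/2+\gamma}\le\frac2\gamma\,\pi(t)^{3/2}.
\]
\end{lemma}

The same power of $\pi$ appears on both sides, so the inequality can be iterated.

\begin{theorem}\label{thm:size}
Let $f$ be computed by a read-once branching program of size $s$, and let $1\le k\le s$. Then
\[
L_k(f)\le\Bigl[\,7\,(s/k)^{1/3}\log^{2/3}(es/k)\Bigr]^k.
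\]
\end{theorem}

\begin{proof}[Proof sketch for Theorem~\ref{thm:size}]
Along a random computation, $\beta_t$ is a martingale. A convex function of one copy of it controls a weighted sum of $\pi(u)\delta(u,t)^2$. A function of two independent copies, with a kink on the diagonal, controls a weighted sum of $\pi(u)^2|\delta(u,t)|$. This second potential is related to the sum of pairwise distances used for regular programs in \cite{brry}. The Cauchy--Schwarz inequality combines the two bounds into Lemma~\ref{lem:threehalves}. We then split each Fourier coefficient at its last variable, as in \cite{rsv,chrt,lpv}, and apply the lemma $k$ times. Details are in Supplement Section~\ref{sec:B}.
\end{proof}

\section{Programs that attain the bounds}\label{sec:lower}
Both examples are products of $k$ disjoint copies of a function with large $L_1$. The first is a read-once formula of the kind used for approximate majority and the coin problem \cite{valiant,amano,bv}, with parameters chosen uniformly in $w$.

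\begin{proposition}[Narrow programs]\label{prop:narrow}
If $3\le w\le\frac12\log(n/k)$, then some oblivious program of length $n$ and width $w$ satisfies
\[
L_k(f)\ge\Bigl(\frac{\log(n/k)}{11\,w}\Bigr)^{(w-2)k}.
\]
\end{proposition}

The second uses the idea of \cite{bgz} that recursive majority can be simulated without a stack.

\begin{proposition}[Wide programs]\label{prop:wide}
For every $\eta>0$ there is a constant $C_\eta$ with the following property. If $n/k\ge2$ and $C_\eta\log(n/k)\le w\le\sqrt{n/k}$, then some oblivious program of length $n$ and width $w$ satisfies
\[
L_k(f)\ge\Bigl[\,C_\eta^{-1}\,(nw/k)^{1/3}\,(n/k)^{-\eta}\Bigr]^k.
\]
\end{proposition}

Put $m=n/k$. Combining the propositions with Theorems~\ref{thm:width} and~\ref{thm:size}, the maximum over read-once programs of length $n$ and width $w$ is
\[
\max_f L_k(f)^{1/k}=
\begin{cases}
\Theta\bigl((\log m)/w\bigr)^{w-2}&\text{if }3\le w\le\frac12\log m,\\[2pt]
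(mw)^{1/3+o(1)}&\text{if }m\to\infty,\ w/\log m\to\infty\text{ and }w\le\sqrt m.
\end{cases}
\]
At $w=\sqrt m$ the second expression reaches the exponent $1/2$ of the Parseval bound, which holds for every bounded function of $n$ bits.

\section{Discussion}
We have determined the Fourier growth of narrow read-once branching programs at every level, up to the constant in the base, and its exponent for wide ones. Allowing general stochastic matrices with polynomial perturbations is what lets an induction on the width control all levels at once.

Some questions remain. When $w$ is a constant multiple of $\log m$, our bounds show that the growth rate is $m^{\Theta(1)}$, but they do not identify the exponent. We also do not know whether the logarithm in Theorem~\ref{thm:size} is needed. Finally, the seed length in \cite{fk} depends only logarithmically on the Fourier bound, so our results do not lower its power of $\log n$. Proposition~\ref{prop:narrow} shows that further progress there cannot come from a better worst-case bound on $L_k$.

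\newpage
\section*{Supplementary Material}
\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{S.\arabic{equation}}
\numberwithin{lemma}{section}

Section~\ref{sec:A} proves Theorem~\ref{thm:pert}, derives Theorem~\ref{thm:width} and Corollary~\ref{cor:coin} from it, and then proves the supporting lemmas. Section~\ref{sec:B} proves Theorem~\ref{thm:size} and Lemma~\ref{lem:threehalves}. Section~\ref{sec:C} gives the two constructions.

\section{The bound in terms of the width}\label{sec:A}

\subsection{Proof of Theorem~\ref{thm:pert}}
\begin{proof}
We use induction on $w$, for all lengths at once. The case $w=2$ is Lemma~\ref{lem:two}. Let $w\ge3$ and fix a chain of width $w$. Throughout, $a_i$ and $\chi_i$ refer to this chain.

\medskip\noindent{\bf Randomizing the chain.}
Independently for each $i$, define a random step $(P_i',M_i')$ as follows.
\begin{itemize}
\item With probability $1/2$, let $(P_i',M_i')=(P_i,\,P_i+2D_i)$.
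\item With probability $1/2$, \emph{freeze} the step. That is, draw $\phi(u)\sim P_i(u,\cdot)$ independently for each row $u$, and let $P_i'(u,v)=M_i'(u,v)=\one\{\phi(u)=v\}$.
\end{itemize}
In both cases we obtain a step with activity at most $a_i$ and divergence at most $2^p\chi_i$. Moreover $\E P_i'=P_i$ and $\E M_i'=M_i$. By independence,
\[
M_1\cdots M_n-P_1\cdots P_n=\E\bigl[M_1'\cdots M_n'-P_1'\cdots P_n'\bigr].
\]
Let $\Delta'$ be the error of the random chain. Convexity of $\norm{\cdot}^p$ gives
\begin{align}\label{eq:average}
\Delta^p\le\E\,(\Delta')^p.
\end{align}

\noindent{\bf Cuts.}
Call $i$ a \emph{cut} if $P_i'$ has at most $w-1$ nonzero columns. These events are independent. The index $n$ is always a cut, because $d_n=2\le w-1$. We claim that
\begin{align}\label{eq:cut}
\Pr(i\text{ is a cut})\ge a_i/2.
\end{align}
Choose a row $u$ with $\max_vP_i(u,v)=1-a_i$. Condition on step $i$ being frozen and on the draws in all other rows. There are at most $w-1$ other rows and at most $w$ columns. So $P_i'$ can have $w$ nonzero columns only if the other rows occupy exactly $w-1$ columns and $\phi(u)$ is the single remaining one. This has conditional probability at most $1-a_i$, which proves Eq~\ref{eq:cut}.

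\medskip\noindent{\bf Reducing the width.}
Fix an outcome of the randomization. For each cut $i<n$, delete the zero columns of $P_i'$, the same columns of $M_i'$ (which are also zero), and the corresponding rows of step $i+1$. This leaves the two full products unchanged and increases no activity or divergence.

Split $[n]$ after every cut into intervals, which we call \emph{blocks}, and replace the steps of each block by their product. The result is a chain of width $w-1$ with error $\Delta'$. Put $z_i=(40p)^p\chi_i$ and $z^S=\prod_{i\in S}z_i$. By Lemma~\ref{lem:block}, the step formed from a block $B$ has divergence at most
\[
e^{a(B)/4}\sum_{\emptyset\ne S\subseteq B}z^S.
\]
Let $J_S$ be the union of the blocks that meet $S$. The induction hypothesis gives
\begin{align*}
(\Delta')^p&\le\prod_B\Bigl(1+\kappa_{w-1}^p\,e^{a(B)/4}\sum_{\emptyset\ne S\subseteq B}z^S\Bigr)-1\\
&=\sum_{\emptyset\ne S\subseteq[n]}z^S\prod_{B:\,B\cap S\ne\emptyset}\kappa_{w-1}^p\,e^{a(B)/4}
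\ \le\sum_{\emptyset\ne S\subseteq[n]}z^S\,\kappa_{w-1}^{p|S|}\,e^{a(J_S)/4}.
\end{align*}
The last inequality holds because $\kappa_{w-1}\ge1$ and at most $|S|$ blocks meet $S$.

\medskip\noindent{\bf Averaging.}
In the last sum only $J_S$ is random. By Eq~\ref{eq:cut} and Lemma~\ref{lem:scan}, $\E e^{a(J_S)/4}\le6^{|S|}$. Hence Eq~\ref{eq:average} yields
\[
\Delta^p\le\prod_{i=1}^n\Bigl(1+6\,(40p\,\kappa_{w-1})^p\chi_i\Bigr)-1.
\]
Since $p\ge2$, we have $6\le(5/2)^p$. Thus $6(40p\,\kappa_{w-1})^p\le(100p\,\kappa_{w-1})^p=\kappa_w^p$, which completes the induction.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:width} and Corollary~\ref{cor:coin}}
\begin{proof}[Proof of Theorem~\ref{thm:width}]
For $\rho>0$, let $P_i=A_i(0)$ and $M_i=A_i(\rho x)$, with $\acc$ listed first in $V_n$. This is a chain of width $w$. If $u^+=u^-$, then row $u$ of $D_i$ is zero. Otherwise $P_i(u,u^\pm)=1/2$ and $D_i(u,u^\pm)=\pm\rho x_{j(u)}/2$. Hence $\chi_i\le\rho^p$. By Eq~\ref{eq:product},
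\[
\Delta=\norm{f(\rho x)-f(0)}=\sum_{j\ge1}\rho^jL_j(f).
\]
Theorem~\ref{thm:pert} therefore gives $\bigl(\rho^kL_k(f)\bigr)^p\le\exp(n\kappa_w^p\rho^p)$. Taking $\rho=\kappa_w^{-1}(k/n)^{1/p}$ proves Eq~\ref{eq:width-p}.

For $w\ge3$, write $\ell=\log(n/k)$ and choose $p=2+\ell/(w-2)$. Then $(en/k)^{1/p}\le e^{1/2}e^{w-2}$. Also $p\le3(1+\ell/w)$, because $w-2\ge w/3$. Consequently,
\begin{align}\label{eq:optimize}
\kappa_w(en/k)^{1/p}\le3e^{1/2}\bigl[300e\,(1+\ell/w)\bigr]^{w-2}\le\bigl[5000\,(1+\ell/w)\bigr]^{w-2}.
\end{align}
This proves Eq~\ref{eq:width} with $C=5000$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:coin}]
Let $P_i$ and $M_i$ be the transition matrices of layer $i$ under $\mu_i$ and $\nu_i$. They form a chain with constant entries, and its error is $\Delta=|\E_\nu f-\E_\mu f|\le1$.

When $P_i(u,v)>0$, the ratio $D_i(u,v)/P_i(u,v)$ is the conditional mean under $\mu_i$ of $d\nu_i/d\mu_i-1$, given that the symbol leads from $u$ to $v$. By Jensen's inequality, $\chi_i\le\E_{\mu_i}|d\nu_i/d\mu_i-1|^p$. With $y=\kappa_w^p\sum_i\chi_i$, Theorem~\ref{thm:pert} gives $\Delta^p\le\min\{1,e^y-1\}\le2y$. This implies the first claim.

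For coins of mean $\epsilon$ we have $|d\nu_i/d\mu_i-1|=|\epsilon|$. The second claim now follows from Eq~\ref{eq:optimize} with $k=1$.
\end{proof}

\subsection{Supporting lemmas for Theorem~\ref{thm:pert}}
For each row $u$ of a step $(P,M)$, fix a column $\sigma(u)$ that maximizes $P(u,\cdot)$. Thus $P(u,\sigma(u))\ge1-a$.

\begin{lemma}[Perturbation of the most likely transition]\label{lem:default}
Every row of a step satisfies $\norm{D(u,\sigma(u))}\le a^{1-1/p}\chi^{1/p}$. If $a=0$, then $D=0$.
\end{lemma}
\begin{proof}
The rows of $D$ sum to zero. By the triangle inequality and H\"older's inequality,
\[
\norm{D(u,\sigma(u))}\le\sum_{v\ne\sigma(u)}P(u,v)\,r(u,v)\le\Bigl(\sum_{v\ne\sigma(u)}P(u,v)\Bigr)^{1-1/p}\chi^{1/p}\le a^{1-1/p}\chi^{1/p}.
\]
If $a=0$, this entry vanishes, and the other entries of the row vanish because those of $P$ do.
\end{proof}

\begin{lemma}[Width two]\label{lem:two}
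Every chain of width $2$ satisfies $\Delta^p\le\prod_i(1+3^p\chi_i)-1$.
\end{lemma}
\begin{proof}
We may assume that all steps are $2\times2$. Indeed, wherever there is only one state, we add an unreachable second state whose outgoing row copies that of the first. This changes none of $\Delta$, $\chi_i$, $a_i$.

Let $y_i=(M_1\cdots M_i)(1,1)$ and $\bar y_i=(P_1\cdots P_i)(1,1)\in[0,1]$, with $y_0=\bar y_0=1$. Put $\Delta_i=\norm{y_i-\bar y_i}$. Since rows sum to one,
\[
y_i-\bar y_i=(y_{i-1}-\bar y_{i-1})\bigl(M_i(1,1)-M_i(2,1)\bigr)+\bar y_{i-1}D_i(1,1)+(1-\bar y_{i-1})D_i(2,1).
\]
We have $a_i\le1/2$, and one of $P_i(1,1)$, $P_i(2,1)$ equals $a_i$ or $1-a_i$. Therefore $|P_i(1,1)-P_i(2,1)|\le1-a_i$. Since $D_i(u,1)=-D_i(u,2)$, Lemma~\ref{lem:default} bounds the norm of every entry of $D_i$ by $a_i^{1-1/p}\chi_i^{1/p}$.

If $a_i=0$, it follows that $\Delta_i\le\Delta_{i-1}$. Otherwise
\[
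\Delta_i\le(1-a_i)\,\Delta_{i-1}+a_i\cdot(\chi_i/a_i)^{1/p}(1+2\Delta_{i-1}),
\]
and we apply convexity of $y\mapsto y^p$. In both cases,
\[
\Delta_i^p\le\Delta_{i-1}^p+\chi_i(1+2\Delta_{i-1})^p\le\Delta_{i-1}^p+3^p\chi_i\,(1+\Delta_{i-1}^p).
\]
Thus $1+\Delta_i^p\le(1+3^p\chi_i)(1+\Delta_{i-1}^p)$. Since $\Delta_0=0$, the lemma follows.
\end{proof}

\begin{lemma}[Divergence of a product]\label{lem:block}
The product of steps $(P_i,M_i)$, $i\in[m]$, of any compatible shapes has divergence at most
\[
e^{a([m])/4}\sum_{\emptyset\ne S\subseteq[m]}\ \prod_{i\in S}(20p)^p\chi_i.
\]
\end{lemma}
\begin{proof}
Let $(P,M)$ be the product step, with associated $D$ and $r$, and fix a row $u_0$. Let $U_0=u_0,U_1,\dots,U_m$ be the Markov chain with transition matrices $P_1,\dots,P_m$. Define
\[
X_i=r_i(U_{i-1},U_i),\qquad Y=\sum_{\emptyset\ne S\subseteq[m]}\prod_{i\in S}X_i.
\]
Expand each entry in Eq~\ref{eq:expansion} as a sum over paths. A path of probability zero contributes nothing, because $D_i$ vanishes wherever $P_i$ does. Submultiplicativity of the norm then gives $\norm{D(u_0,v)}\le\E[Y\one\{U_m=v\}]$. So $r(u_0,v)\le\E[Y\mid U_m=v]$ whenever $P(u_0,v)>0$, and Jensen's inequality yields
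\begin{align}\label{eq:jensen}
\sum_vP(u_0,v)\,r(u_0,v)^p\le\E Y^p.
\end{align}

To bound $\E Y^p$, we give less weight to steps that follow their most likely transition. Let
\[
G_i=\begin{cases}a_i&\text{if }U_i=\sigma_i(U_{i-1}),\\1&\text{otherwise,}\end{cases}
\qquad\lambda=\frac1{10p},\qquad W_i=X_i^p(\lambda G_i)^{1-p}.
\]
If $a_i=0$, then $X_i=0$ by Lemma~\ref{lem:default}, and we set $W_i=0$. In all cases $X_i=(\lambda G_i)^{1-1/p}W_i^{1/p}$. H\"older's inequality for the sum over $S$ gives
\begin{align}\label{eq:holder}
Y^p\le\prod_{i=1}^m(1+\lambda G_i)^{p-1}\sum_{S\ne\emptyset}\prod_{i\in S}W_i
\le\sum_{S\ne\emptyset}\ \prod_{i\notin S}e^{G_i/10}\prod_{i\in S}e^{G_i/10}W_i.
\end{align}

We bound each factor conditionally on the past, with $U_{i-1}=u$. First, $0\le G_i\le1$ and $\E[G_i\mid U_{i-1}=u]\le2a_i$. By convexity of the exponential,
\begin{align}\label{eq:out}
\E\bigl[e^{G_i/10}\mid U_{i-1}=u\bigr]\le1+2a_i(e^{1/10}-1)\le e^{a_i/4}.
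\end{align}
Next, suppose $a_i>0$ and consider $\E[X_i^pG_i^{1-p}\mid U_{i-1}=u]$. The transitions to $v\ne\sigma_i(u)$ contribute at most $\chi_i$. Writing $\theta=P_i(u,\sigma_i(u))$, the remaining transition contributes
\[
\theta\,r_i(u,\sigma_i(u))^p\,a_i^{1-p}=\theta^{1-p}\norm{D_i(u,\sigma_i(u))}^pa_i^{1-p}.
\]
The left side is at most $a_i^{1-p}\chi_i$ by Eq~\ref{eq:chi}. The right side is at most $\theta^{1-p}\chi_i$ by Lemma~\ref{lem:default}. Since $\theta+a_i\ge1$, one of $\theta$ and $a_i$ is at least $1/2$, so this contribution is at most $2^{p-1}\chi_i$. Therefore
\begin{align}\label{eq:in}
\E\bigl[e^{G_i/10}W_i\mid U_{i-1}=u\bigr]\le e^{1/10}(10p)^{p-1}2^p\chi_i\le(20p)^p\chi_i.
\end{align}
This also holds when $a_i=0$.

Eqs~\ref{eq:out} and~\ref{eq:in} are uniform in $u$. Applying them for $i=m,m-1,\dots,1$ shows that the term indexed by $S$ in Eq~\ref{eq:holder} has mean at most $e^{a([m])/4}\prod_{i\in S}(20p)^p\chi_i$. Summing over $S$ and using Eq~\ref{eq:jensen} completes the proof.
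\end{proof}

\begin{lemma}[Activity of the blocks that meet a set]\label{lem:scan}
Let $a_1,\dots,a_n\in[0,1]$. Suppose that the indices $i\in[n]$ are declared cuts independently, each with probability at least $a_i/2$, and split $[n]$ into blocks after every cut. For a fixed $S\subseteq[n]$, let $J_S$ be the union of the blocks that meet $S$. Then $\E e^{a(J_S)/4}\le6^{|S|}$.
\end{lemma}
\begin{proof}
To \emph{scan} a list of distinct indices means to reveal, in order, whether each is a cut, stopping after the first cut or at the end of the list. The cost $T$ of the scan is the sum of $a_i$ over the revealed indices.

Every fixed list satisfies $\E e^{T/4}\le2$. This is clear for the empty list. If the first index is $i$ and it is a cut with probability $q\ge a_i/2$, then induction on the length of the list gives
\[
\E e^{T/4}\le e^{a_i/4}\bigl(q+2(1-q)\bigr)\le2e^{a_i/4}(1-a_i/4)\le2.
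\]

We now perform $2|S|$ scans. First, for each $i\in S$, scan $i+1,i+2,\dots$ along the maximal run of indices outside $S$. Then, for each $i\in S$, scan $i-1,i-2,\dots$ along the maximal run of indices that are outside $S$ and not yet revealed. Each list is determined by the earlier scans and contains only unrevealed indices. By successive conditioning, the total cost $T_{\rm all}$ satisfies $\E e^{T_{\rm all}/4}\le4^{|S|}$.

It remains to check that every $j\in J_S\setminus S$ is revealed. Blocks are intervals, so $j$ shares a block with some $i\in S$ such that no element of $S$ lies between them.
\begin{itemize}
\item If $i<j$, none of $i,\dots,j-1$ is a cut, so the rightward scan from $i$ reveals $j$.
\item If $i>j$, none of $j,\dots,i-1$ is a cut. So the leftward scan from $i$ reveals $j$, unless one of these indices was revealed earlier. In that case it was revealed by the rightward scan from the preceding element of $S$, which then revealed $j$ as well.
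\end{itemize}
Hence $a(J_S)\le|S|+T_{\rm all}$, and $\E e^{a(J_S)/4}\le(4e^{1/4})^{|S|}\le6^{|S|}$.
\end{proof}

\section{The bound in terms of the size}\label{sec:B}
In this section $P_i=A_i(0)$. Because the program is read-once, its path $U_0,U_1,\dots$ on a uniform input is the Markov chain with transition matrices $P_i$.

\subsection{Proof of Theorem~\ref{thm:size}}
\begin{proof}
For $t\in V_m$, let $f_t=(A_1\cdots A_m)(\st,t)$ be the indicator of visiting $t$. Its constant term is $L_0(f_t)=\pi(t)$. The telescoping identity
\[
A_1\cdots A_m-P_1\cdots P_m=\sum_{i=1}^mA_1\cdots A_{i-1}\,(A_i-P_i)\,P_{i+1}\cdots P_m
\]
gives $f_t=\pi(t)+\sum_u\delta(u,t)\,x_{j(u)}f_u$ as polynomials. Taking the terms of degree $k\ge1$, we get
\[
L_k(f_t)\le\sum_uL_{k-1}(f_u)\,|\delta(u,t)|.
\]
Iterating, with $u_{k+1}=\acc$,
\begin{align}\label{eq:tuples}
L_k(f)\le\sum_{u_1,\dots,u_k}\pi(u_1)\prod_{j=1}^k|\delta(u_j,u_{j+1})|.
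\end{align}
A term is nonzero only if $u_1,\dots,u_{k+1}$ lie in strictly increasing layers. So there are at most $\binom sk\le(es/k)^k$ nonzero terms.

Let $\gamma=1/\log(es/k)\in(0,1]$ and $q=3/2+\gamma$. Use $\pi(u_1)^q\le\pi(u_1)^{3/2}$, and then apply Lemma~\ref{lem:threehalves} to the sums over $u_1,\dots,u_k$ in this order. This shows that the $q$th powers of the terms in Eq~\ref{eq:tuples} sum to at most $(2/\gamma)^k$. We have $1-1/q\le1/3+\gamma$ and $1/q\le2/3$, so H\"older's inequality yields
\[
L_k(f)^{1/k}\le(es/k)^{1/3+\gamma}(2/\gamma)^{2/3}=e^{4/3}2^{2/3}\,(s/k)^{1/3}\log^{2/3}(es/k).
\]
Finally, $e^{4/3}2^{2/3}<7$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:threehalves}}
\begin{proof}
By convexity, $(1+y)^{\gamma-1}+(1-y)^{\gamma-1}\ge2$ for $0\le y<1$. Integrating once and then a second time, we obtain for $0\le z\le1$
\begin{align}\label{eq:elementary}
(1+z)^\gamma-(1-z)^\gamma\ge2\gamma z,\qquad\frac{(1+z)^{1+\gamma}+(1-z)^{1+\gamma}}2\ge1+\frac{\gamma z^2}2.
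\end{align}

Let $t\in V_m$, and abbreviate $\beta_u=\beta_t(u)$ and $\delta_u=|\delta(u,t)|$. The process $Z_i=\beta_t(U_i)$, $0\le i\le m$, is a martingale ending at $Z_m=\one\{U_m=t\}$. Given $U_i=u$ with $i<m$, the next value is $\beta_u\pm\delta_u$ with equal probabilities. In particular $\delta_u\le\beta_u$. All sums below run over the vertices $u$ in layers before $m$ with $\beta_u>0$; the other vertices have $\delta_u=0$. We write $z=\delta_u/\beta_u$.

\medskip\noindent{\bf One copy.}
By Eq~\ref{eq:elementary}, the expected increment of $Z_i^{1+\gamma}$ at $u$ is at least $\frac\gamma2\beta_u^{1+\gamma}z^2$. Summing over time,
\begin{align}\label{eq:one}
\frac\gamma2\sum_u\pi(u)\,\beta_u^{\gamma-1}\delta_u^2\le\E Z_m^{1+\gamma}=\pi(t).
\end{align}

\noindent{\bf Two copies.}
Let $(U_i',Z_i')$ be an independent copy of the process. For $y,y'\ge0$, put
\[
\psi(y,y')=y^{1+\gamma}y',\qquad\Psi(y,y')=\max\{\psi(y,y'),\psi(y',y)\}.
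\]
The function $\Psi$ is convex in each argument separately. Given the past, the increments of $Z$ and $Z'$ are independent and centered. Two applications of Jensen's inequality show that $\Psi(Z_i,Z_i')$ is a submartingale.

Now condition on $U_i=U_i'=u$, an event of probability $\pi(u)^2$. The next pair of values is $\beta_u\cdot(y,y')$, where $y,y'$ are independent and equal to $1\pm z$ with fair signs. By Eq~\ref{eq:elementary}, $\E\psi(y,y')\ge1+\gamma z^2/2$. We have $\Psi\ge\psi$ everywhere. For the signs giving $(y,y')=(1-z,1+z)$, which have probability $1/4$,
\[
\Psi-\psi=(1-z^2)\bigl[(1+z)^\gamma-(1-z)^\gamma\bigr]\ge2\gamma z(1-z^2).
\]
Hence $\E\Psi(y,y')-\Psi(1,1)\ge\frac\gamma2(z^2+z-z^3)\ge\frac\gamma2z$. Since $\Psi$ is homogeneous of degree $2+\gamma$, summing the expected increments gives
\begin{align}\label{eq:twocopies}
\frac\gamma2\sum_u\pi(u)^2\,\beta_u^{1+\gamma}\delta_u\le\E\Psi(Z_m,Z_m')=\pi(t)^2.
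\end{align}

By the Cauchy--Schwarz inequality, Eqs~\ref{eq:one} and~\ref{eq:twocopies} imply
\[
\sum_u\pi(u)^{3/2}\beta_u^\gamma\,\delta_u^{3/2}\le\frac2\gamma\,\pi(t)^{3/2}.
\]
The lemma follows because $\delta_u\le\beta_u$.
\end{proof}

\section{Proofs of the lower bounds}\label{sec:C}
We use three simple facts. All programs in this section are oblivious.
\begin{enumerate}[label=(\roman*)]
\item If $f$ is the product of $k$ copies of $g$ on disjoint variables, then $L_k(f)\ge L_1(g)^k$. To see this, keep only the monomials with one variable from each copy.
\item A product of $\{0,1\}$-valued functions of width $W\ge2$ on disjoint variables has width at most $W+1$. To see this, run the programs one after another and add one absorbing rejecting state.
\item A program can be lengthened, without changing its width or its $L_k$, by adding layers that ignore their variables.
\end{enumerate}

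\subsection{Proof of Proposition~\ref{prop:narrow}}
\begin{proof}
Let $d=w-1$ and $b=\log(n/k)/(2d)\ge1$. Put $b_1=\dots=b_{d-1}=b$ and $b_d=1$. Start from $g_0=(1+x_1)/2$, which has mean $\mu_0=1/2$. For $1\le j\le d$, let $g_j$ be the product of $m_j$ copies of $1-g_{j-1}$ on disjoint variables, where $m_j$ is the least positive integer such that
\[
\mu_j:=\E g_j=(1-\mu_{j-1})^{m_j}\le e^{-b_j}.
\]
Every $\mu_j$ is at most $1/2$. By minimality of $m_j$, we have $\mu_j\ge e^{-b_j}(1-\mu_{j-1})\ge e^{-b_j}/2$. Hence $\mu_{j-1}\ge e^{-b}/2$ for all $j$, and
\[
m_j\le b/\mu_{j-1}+1\le2be^b+1\le e^{2b},
\]
where the last inequality uses $b\ge1$. So $g_d$ has at most $e^{2bd}=n/k$ variables.

Since the copies use disjoint variables, $L_1(g_j)=m_j(1-\mu_{j-1})^{m_j-1}L_1(g_{j-1})$. Put $R_j=L_1(g_j)/\mu_j$, so that $R_0=1$. Using $y/(1-y)\ge-\log(1-y)$, we get
\[
R_j=\frac{m_j\mu_{j-1}}{1-\mu_{j-1}}\,R_{j-1}\ge\log(1/\mu_j)\,R_{j-1}\ge b_jR_{j-1}.
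\]
Therefore
\[
L_1(g_d)=\mu_dR_d\ge\frac{b^{w-2}}{2e}\ge\Bigl(\frac{\log(n/k)}{11\,w}\Bigr)^{w-2}.
\]

Let $f$ be the product of $k$ disjoint copies of $g_d$. It has at most $n$ variables. The function $g_1$ is a conjunction of literals and has width $2$, so by (ii) $g_j$ has width at most $j+1$. Now $f$ is itself a product of $km_d$ copies of $1-g_{d-1}$, so its width is at most $d+1=w$. Facts (i) and (iii) complete the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:wide}}
\begin{proof}
Here we let programs output $\pm1$. For such a function $g$, let $\bar g(\epsilon)=g(\epsilon,\dots,\epsilon)$ be its mean on independent bits of mean $\epsilon$. Call $g$ \emph{balanced} if $\bar g(0)=0$. Its \emph{slope} is $\bar g'(0)=\sum_i\hat g(\{i\})$, which is at most $L_1(g)$.

\medskip\noindent{\bf A stopped counter.}
Let $K\ge3$ be odd and let $Z_i=x_1+\dots+x_i$. Let $\tau$ be the first time at which $|Z_i|=K$ or $i=K^2$. Then $Z_\tau$ is odd, and we define $h_K=\operatorname{sign}(Z_\tau)$. This function is balanced, with length $K^2$ and width at most $2K+1$.

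Under uniform bits, optional stopping gives $\E Z_\tau^2=\E\tau$. Since $Z_\tau^2+\tau\ge K^2$ always, $\E Z_\tau^2\ge K^2/2$. The slope of $h_K$ is therefore
\[
\E[h_KZ_{K^2}]=\E|Z_\tau|\ge\E Z_\tau^2/K\ge K/2.
\]

\noindent{\bf Amplification.}
Let $g$ be balanced, with length $\ell$ and width $W$. We build a program that keeps a counter in $\{-K,\dots,K\}$, starting at $0$, and runs for $K^2$ rounds. Round $i$ has one phase for each integer $c$ with $|c|<K$ and $c\equiv i-1\pmod2$, so it has at most $K$ phases. Each phase reads $\ell$ new bits. If the counter equals $c$, the program evaluates $g$ on these bits and adds the result to the counter. Otherwise it keeps the counter unchanged. At the end it outputs the sign of the counter.

In each phase only one counter value runs $g$. So the new program has width at most $W+2K$ and length at most $K^3\ell$. By parity, a counter that has not reached $\pm K$ moves exactly once in each round. On bits of mean $\epsilon$, each move has conditional mean $\bar g(\epsilon)$ given the past. The output thus has mean $\bar h_K(\bar g(\epsilon))$. By the chain rule, the new function is balanced, and its slope is that of $g$ multiplied by a factor of at least $K/2$.

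\medskip\noindent{\bf Parameters.}
Put $m=n/k$, and fix an odd $K\ge3$ with $\log2/(3\log K)\le\eta$. Take $C_\eta$ large enough that $w\ge20$. Let $K_0$ be the largest odd integer not exceeding $w/5$. Then $K_0\ge\max\{3,w/10\}$ and $K_0^2\le m$. Let $R\ge0$ be the largest integer with $K_0^2K^{3R}\le m$. It satisfies
\[
R\le\log m,\qquad 2^R\le m^\eta,\qquad K^R\ge K^{-1}(m/K_0^2)^{1/3}.
\]

Start from $h_{K_0}$ and amplify $R$ times. The resulting function $g$ has length at most $m$. Its width is at most $2K_0+1+2K\log m$, which is at most $w-1$ when $C_\eta$ is large enough. Its slope is at least
\[
\frac{K_0}2\Bigl(\frac K2\Bigr)^R\ge\frac{(mK_0)^{1/3}}{2K}\,m^{-\eta}\ge\frac{(mw)^{1/3}}{5K}\,m^{-\eta}.
\]
Let $f$ be the product of $k$ disjoint copies of $(1+g)/2$. By (ii) and (iii), it has a program of width $w$ and length $n$. By (i), it satisfies the stated bound once $C_\eta\ge10K$.
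\end{proof}

\end{document}
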